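\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\A{\mathbb A}
\def\F{\mathbb F}
\def\Q{\mathbb Q}
\def\GL{{\rm GL}}
\def\Ad{{\rm Ad}}
\def\N{{\rm N}}

\begin{document}

\title[A short proof of refined strong multiplicity one]{A short proof of Walji's refinement of strong multiplicity one for GL(2)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Walji's theorem that two distinct unitary non-dihedral cuspidal automorphic representations for GL(2) have different Hecke eigenvalues at a set of places of lower Dirichlet density at least $1/4$. The proof has no case distinctions, and it uses neither the symmetric cube lift nor estimates towards the Ramanujan conjecture. We also recover Walji's bounds for pairs that are not twist-equivalent, and raise one of them from $2/7$ to $1/3$.
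\end{abstract}

\maketitle

\section*{Introduction}

Let $F$ be a number field. We write $\mathcal{A}_0(\GL_n(\A_F))$ for the set of unitary cuspidal automorphic representations of $\GL_n(\A_F)$. If $\pi$ lies in this set and is unramified at a finite place $v$, then $A_v(\pi)$ is its Langlands conjugacy class at $v$, and $a_v(\pi)={\rm tr}\,A_v(\pi)$ is its Hecke eigenvalue.

For non-isomorphic $\pi,\pi'\in\mathcal{A}_0(\GL_2(\A_F))$, how small can the set
\begin{align*}
S=S(\pi,\pi')=\{v\mid \pi_v\text{ and }\pi'_v\text{ are unramified and }a_v(\pi)\neq a_v(\pi')\}
\end{align*}
be? It is infinite by Jacquet--Shalika~\cite{JS81}, and Ramakrishnan~\cite{Ra94} showed that it cannot have density below $1/8$. A dihedral pair found by Serre~\cite{Se77} attains this value. Walji~\cite{Wa14} determined the optimal bound for the lower Dirichlet density $\underline{\delta}(S)$ when dihedral representations are left out. Our main purpose is to give a simpler proof of his result.

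\begin{theorem}[Walji]\label{t1}
If $\pi,\pi'\in\mathcal{A}_0(\GL_2(\A_F))$ are non-dihedral and not isomorphic, then
\begin{align*}
\underline{\delta}(S)\geq\frac14.
\end{align*}
\end{theorem}

The method also applies when neither representation is a twist of the other.

\begin{theorem}[Walji]\label{t2}
If $\pi,\pi'\in\mathcal{A}_0(\GL_2(\A_F))$ are not twist-equivalent, then
\begin{align*}
\underline{\delta}(S)\geq\frac29.
\end{align*}
\end{theorem}

\begin{theorem}\label{t3}
Suppose that $\pi,\pi'\in\mathcal{A}_0(\GL_2(\A_F))$ are not twist-equivalent.\\
(i) When just one of them is dihedral, $\underline{\delta}(S)\geq 1/3$.\\
(ii) When neither is dihedral, $\underline{\delta}(S)\geq 2/5$.
\end{theorem}

\begin{remark}
Part (ii) is due to Walji, who also proved part (i) with $2/7$ in place of $1/3$. The constants $1/4$, $2/9$ and $2/5$ are optimal (see Section~\ref{s4}). We make no such claim for $1/3$.
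\end{remark}

The idea of the proof of Theorem~\ref{t1} is as follows. Write $a,b$ for the Hecke eigenvalues of $\pi,\pi'$. As in~\cite{Wa14}, the mean of $|a-b|^2$ is $2$, so by Cauchy--Schwarz it suffices to bound the mean of $|a-b|^4$ by $16$. Multiplying out $(a-b)^2(\overline{a}-\overline{b})^2$ gives sixteen monomials. The eight with a plus sign contribute at most $2$ each, since $|a|^4$ and $|b|^4$ have mean $2$. The eight with a minus sign can be discarded without being evaluated, since the mean of each one counts the common summands of two automorphic representations and is therefore non-negative.

In~\cite{Wa14} the latter terms are evaluated. This requires factorising quadruple product $L$-functions, the symmetric cube lift and its cuspidality criterion~\cite{KS02a,KS02b}, and a separate argument for tetrahedral representations. The estimates of Blomer--Brumley~\cite{BB11} are used there to remove prime powers. None of these steps is needed here; for the last, we simply leave the prime powers in all of our sums. We use only Rankin--Selberg theory, the adjoint lift~\cite{GJ78} and the automorphic tensor product~\cite{Ra00}, all of which also appear in~\cite{Wa14}. For Theorem~\ref{t1} the tensor product can even be replaced by a non-vanishing theorem of Shahidi from 1981, leaving the adjoint lift as the only case of functoriality required (Remark~\ref{r-sh}).\\

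We mention some related work. The use of the adjoint lift in this problem goes back to~\cite{Ra94}, and the analogy with the orthogonality of characters is familiar from there and from Rajan~\cite{Rj98}. Wong~\cite{Wo22} extends Walji's theorems to the condition $a_v(\pi)\neq e^{i\alpha}a_v(\pi')$, relying on the case-by-case evaluations of~\cite{Wa14}. The closest argument to ours that we know is in Walji's conditional work on $\GL(n)$~\cite{Wa18}. He obtains $1/8$ from cuspidal adjoint lifts by estimating all terms in absolute value, and shows that the terms with a minus sign have mean zero if the relevant tensor product is also cuspidal. The inequality ${\rm Re}(a^2\overline{b}^2)\leq|ab|^2$ and the fact that a character occurs at most once in an adjoint lift both appear in that paper. He had also noticed, in the tetrahedral case of~\cite{Wa14}, that a pole among the terms with a minus sign improves the bound. Our observation is that the sign of these terms is known in advance for every pair, and that it alone gives the sharp constant.\\

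Section~\ref{s1} fixes notation and states the results that we quote. In Section~\ref{s2} we prove one inequality valid for all pairs and read off Theorems~\ref{t1} and~\ref{t3}. Theorem~\ref{t2} is proved in Section~\ref{s3}, and Section~\ref{s4} recalls the extremal examples.

\section{Preliminaries}\label{s1}

For $1<s<2$ put $\ell(s)=\log(1/(s-1))$, so that
\begin{align*}
\underline{\delta}(S)=\liminf_{s\to1^+}\frac{1}{\ell(s)}\sum_{v\in S}\N v^{-s}.
\end{align*}
Fix a finite set $T$ containing the infinite places and the places at which $F$, $\pi$ or $\pi'$ is ramified. All representations in Sections~\ref{s1}--\ref{s3} are unramified outside $T$. For a function $f$ of pairs $(v,k)$ with $v\notin T$ and $k\geq1$, let
\begin{align*}
M_s(f)=\frac{1}{\ell(s)}\sum_{v\notin T}\sum_{k\geq1}\frac{f(v,k)}{k\,\N v^{ks}},\qquad M(f)=\lim_{s\to1^+}M_s(f),
\end{align*}
whenever the series converges absolutely and the limit exists. We call $M(f)$ the \emph{mean} of $f$.

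To an automorphic representation $\Pi$ we attach the function
\begin{align*}
a_\Pi(v,k)={\rm tr}\left(A_v(\Pi)^k\right).
\end{align*}
It is additive in isobaric sums. If $\sigma$ is unitary and cuspidal, with contragredient $\widetilde{\sigma}$, then $a_{\widetilde{\sigma}}=\overline{a_\sigma}$.

\subsection*{Rankin--Selberg $L$-functions}
Let $\sigma$ and $\tau$ be unitary cuspidal representations of general linear groups over $F$. By Jacquet--Shalika~\cite{JS81} and Shahidi~\cite{Sh81}, the series in
\begin{align*}
L^T(s,\sigma\times\widetilde{\tau})=\exp\sum_{v\notin T}\sum_{k\geq1}\frac{a_\sigma(v,k)\overline{a_\tau(v,k)}}{k\,\N v^{ks}}
\end{align*}
converges absolutely for $s>1$, and $(s-1)^eL^T(s,\sigma\times\widetilde{\tau})$ has a finite non-zero limit as $s\to1^+$, where $e=1$ if $\sigma\simeq\tau$ and $e=0$ otherwise. Taking logarithms gives $M(a_\sigma\overline{a_\tau})=e$. Hence, for isobaric sums $\Pi=\boxplus_i\,\sigma_i$ and $\Pi'=\boxplus_j\,\tau_j$ of unitary cuspidal representations,
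\begin{align}\label{orth}
M(a_\Pi\overline{a_{\Pi'}})=\#\{(i,j)\mid\sigma_i\simeq\tau_j\}.
\end{align}

\subsection*{Adjoint lift}
A representation $\pi\in\mathcal{A}_0(\GL_2(\A_F))$ is \emph{dihedral} if $\pi\simeq\pi\otimes\chi$ for some Hecke character $\chi\neq1$. Equivalently, it is induced from a unitary Hecke character of a quadratic extension of $F$~\cite{LL79}.

For every $\pi\in\mathcal{A}_0(\GL_2(\A_F))$, Gelbart--Jacquet~\cite{GJ78} provide an isobaric sum $\Ad(\pi)$ of unitary cuspidal representations, of total degree $3$, with Langlands class ${\rm diag}\{\alpha/\beta,1,\beta/\alpha\}$ when $A_v(\pi)={\rm diag}\{\alpha,\beta\}$. Thus
\begin{align}\label{adj}
|a_\pi|^2=a_{1\boxplus\Ad(\pi)}.
\end{align}
Moreover, $\Ad(\pi)$ is cuspidal exactly when $\pi$ is non-dihedral.

For Theorems~\ref{t2} and~\ref{t3} only, we also need that $\Ad(\pi)\simeq\Ad(\pi')$ forces $\pi$ and $\pi'$ to be twist-equivalent~\cite[Theorem 4.1.2]{Ra00}.

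\subsection*{Automorphic tensor product}
For $\pi,\pi'\in\mathcal{A}_0(\GL_2(\A_F))$, Ramakrishnan~\cite[Theorem M]{Ra00} provides an isobaric sum $\pi\boxtimes\pi'$ of unitary cuspidal representations with Langlands classes $A_v(\pi)\otimes A_v(\pi')$. Thus
\begin{align}\label{tens}
a_\pi a_{\pi'}=a_{\pi\boxtimes\pi'}.
\end{align}

\begin{remark}
For completeness we recall why the summands are unitary. Write them as $\sigma_j\otimes|\det|^{t_j}$, with $\sigma_j$ unitary of degree $d_j$ and $t_j$ real, and let $t=\min t_j$. Taking determinants gives $\sum d_jt_j=0$. The product $\prod_{i,j}L^T(s+t_i+t_j,\sigma_i\times\widetilde{\sigma_j})$ has a pole at $s=1-2t$. Its logarithm is the series attached to $|a_\pi|^2|a_{\pi'}|^2$, which converges for $s>1$ by~\eqref{adj}. So $t\geq0$, and every $t_j$ is zero.
\end{remark}

\section{Proof of Theorems~\ref{t1} and~\ref{t3}}\label{s2}

Let $\pi,\pi'\in\mathcal{A}_0(\GL_2(\A_F))$ be non-isomorphic, and put $a=a_\pi$ and $b=a_{\pi'}$. Let $n$ and $n'$ be the numbers of cuspidal summands of $\Ad(\pi)$ and $\Ad(\pi')$, and let $c$ be the number of summands that they share.

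\begin{lemma}\label{lem}
We have
\begin{gather}
M(|a-b|^2)=2,\label{m1}\\
M(|a|^4)=1+n,\qquad M(|b|^4)=1+n',\qquad M(|ab|^2)=1+c,\label{m2}\\
M(|a|^2a\overline{b})\geq0,\qquad M(|b|^2a\overline{b})\geq0.\label{m3}
\end{gather}
\end{lemma}

\begin{proof}
Each line is an application of~\eqref{orth}. Applying it to $\pi$ and $\pi'$ gives~\eqref{m1}.

Applying it to $1\boxplus\Ad(\pi)$ and $1\boxplus\Ad(\pi')$ gives~\eqref{m2}, because neither has a repeated summand. This is obvious when the adjoint lift is cuspidal. In general only a character $\chi$ could be repeated, for reasons of degree, and its multiplicity in $1\boxplus\Ad(\pi)$ is $M(|a|^2\overline{a_\chi})=M(a_\pi\overline{a_{\pi\otimes\chi}})\leq1$.

Finally, $a\overline{b}=a_{\pi\boxtimes\widetilde{\pi'}}$ by~\eqref{tens}. Taking $\Pi=\pi\boxtimes\widetilde{\pi'}$, with $\Pi'=1\boxplus\Ad(\pi)$ or $1\boxplus\Ad(\pi')$, gives~\eqref{m3}.
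\end{proof}

\begin{proposition}\label{prop}
For all non-isomorphic $\pi,\pi'\in\mathcal{A}_0(\GL_2(\A_F))$,
\begin{align*}
\underline{\delta}(S)\geq\frac{4}{8+n+n'+6c}.
\end{align*}
\end{proposition}

\begin{proof}
Let $C$ be the indicator function of $\{(v,k)\mid a(v,k)\neq b(v,k)\}$. Since $\sum_v\sum_{k\geq2}\N v^{-k}$ converges,
\begin{align}\label{dens}
\liminf_{s\to1^+}M_s(C)=\underline{\delta}(S).
\end{align}
Squaring $|a-b|^2=|a|^2+|b|^2-2\,{\rm Re}(a\overline{b})$ and using $|{\rm Re}(a\overline{b})|\leq|ab|$, we get
\begin{align*}
|a-b|^4\leq g:=|a|^4+|b|^4+6|ab|^2-4\left(|a|^2+|b|^2\right){\rm Re}(a\overline{b}).
\end{align*}
By~\eqref{m2} and~\eqref{m3}, $M(g)\leq8+n+n'+6c$. By Cauchy--Schwarz,
\begin{align*}
M_s(|a-b|^2)^2=M_s(|a-b|^2C)^2\leq M_s(g)\,M_s(C).
\end{align*}
Letting $s\to1^+$ and using~\eqref{m1} and~\eqref{dens}, we obtain $4\leq(8+n+n'+6c)\,\underline{\delta}(S)$.
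\end{proof}

\noindent\textbf{Proof of Theorem~\ref{t1}}\\
Both adjoint lifts are cuspidal, so $n=n'=1$ and $c\leq1$. Proposition~\ref{prop} gives $\underline{\delta}(S)\geq4/16$.\qed\\

\noindent\textbf{Proof of Theorem~\ref{t3}}\\
We may assume that $\pi$ is non-dihedral. Then $\Ad(\pi)$ is cuspidal and not isomorphic to $\Ad(\pi')$, so $n=1$ and $c=0$. We have $n'\leq3$ in part (i) and $n'=1$ in part (ii), and Proposition~\ref{prop} gives the bounds $4/12$ and $4/10$.\qed

\begin{remark}\label{r-sh}
The tensor product enters the proof of Theorem~\ref{t1} only through~\eqref{m3}, for which there is an alternative argument. Let $\Sigma\in\mathcal{A}_0(\GL_3(\A_F))$, and let $\omega$ be the product of the central characters of $\Sigma$, $\pi$ and $\widetilde{\pi'}$. Consider the Levi subgroup of ${\rm Spin}(10)$ with derived group ${\rm SL}_3\times{\rm SL}_2\times{\rm SL}_2$ (the case $D_5$--$2$ of~\cite{Sh88}). For this subgroup, Shahidi's non-vanishing theorem~\cite[Theorem 5.1]{Sh81} says that the meromorphic function
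\begin{align*}
L^T(1+z,\Sigma\times\pi\times\widetilde{\pi'})\,L^T(1+2z,\widetilde{\Sigma}\otimes\omega)
\end{align*}
has no zero at $z=0$. The second factor is entire, so the first has a pole of some order $e\geq0$ there.

Take $\Sigma=\Ad(\pi)$, with $\pi$ non-dihedral. The logarithm of the first factor is then the series attached to $(|a|^2-1)a\overline{b}$ at $s=1+z$. It converges absolutely for $s>1$, because the series attached to $|a|^4$ and $|b|^4$ do. Since $M(a\overline{b})=0$, we get $M(|a|^2a\overline{b})=e\geq0$. The choice $\Sigma=\Ad(\pi')$ gives the other half of~\eqref{m3}.
\end{remark}

\section{Proof of Theorem~\ref{t2}}\label{s3}

We keep the notation of Section~\ref{s2}. By Theorem~\ref{t3} we may assume that $\pi$ and $\pi'$ are both dihedral, and by symmetry that $n\geq n'$. As they are not twist-equivalent, $\Ad(\pi)\not\simeq\Ad(\pi')$.

If $n\leq2$, then $c\leq1$, and Proposition~\ref{prop} gives $\underline{\delta}(S)\geq4/18=2/9$.

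If $n=3$, then $\Ad(\pi)$ is a sum of three characters, which are distinct and non-trivial by the proof of Lemma~\ref{lem}. One of them, say $\chi$, does not occur in $\Ad(\pi')$. By~\eqref{orth} and~\eqref{adj},
\begin{align*}
M\left((|a|^2-|b|^2)\,\overline{a_\chi}\right)=1.
\end{align*}
Both representations are induced from unitary characters, so the eigenvalues of their Langlands classes have modulus one. Thus $|a|^2$ and $|b|^2$ lie in $[0,4]$, and the function being averaged is at most $4C$ in absolute value. Now~\eqref{dens} gives $\underline{\delta}(S)\geq1/4>2/9$.\qed

\section{Examples}\label{s4}

Since $n,n',c\leq3$, Proposition~\ref{prop} also contains Ramakrishnan's bound $1/8$. It is an equality for each of the following pairs, which come from Artin representations. The first is due to Serre~\cite{Se77} and the others to Walji; their constructions, including automorphy, can be found in~\cite[Section 4]{Wa14}.

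\begin{center}
\begin{tabular}{l|c|c|c}
type of pair&twist-equivalent&$(n,n',c)$&density of $S$\\ \hline
dihedral, with image $Q_8$&yes&$(3,3,3)$&$1/8$\\
dihedral, with image $S_3$&no&$(2,2,1)$&$2/9$\\
octahedral&yes&$(1,1,1)$&$1/4$\\
icosahedral&no&$(1,1,0)$&$2/5$
\end{tabular}
\end{center}

For instance, the binary octahedral group has order $48$, and its two faithful characters of degree $2$ differ precisely on the $12$ elements of order $8$. Realise this group as the Galois group of an extension of number fields. The Langlands--Tunnell theorem~\cite{Tu81} attaches non-dihedral cuspidal representations to the two characters, and by Chebotarev's theorem $S$ has density $1/4$. So the constant in Theorem~\ref{t1} cannot be increased. The second and fourth rows show the same for Theorems~\ref{t2} and~\ref{t3}(ii).

\begin{thebibliography}{99}

\bibitem{BB11} V.~Blomer and F.~Brumley, \emph{On the Ramanujan conjecture over number fields}, Ann. of Math. (2) \textbf{174} (2011), 581--605.

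\bibitem{GJ78} S.~Gelbart and H.~Jacquet, \emph{A relation between automorphic representations of GL(2) and GL(3)}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{11} (1978), 471--542.

\bibitem{JS81} H.~Jacquet and J.~A.~Shalika, \emph{On Euler products and the classification of automorphic representations I}, and \emph{On Euler products and the classification of automorphic forms II}, Amer. J. Math. \textbf{103} (1981), 499--558 and 777--815.

\bibitem{KS02a} H.~H.~Kim and F.~Shahidi, \emph{Functorial products for $\GL_2\times\GL_3$ and the symmetric cube for $\GL_2$}, Ann. of Math. (2) \textbf{155} (2002), 837--893.

\bibitem{KS02b} H.~H.~Kim and F.~Shahidi, \emph{Cuspidality of symmetric powers with applications}, Duke Math. J. \textbf{112} (2002), 177--197.

\bibitem{LL79} J.-P.~Labesse and R.~P.~Langlands, \emph{$L$-indistinguishability for SL(2)}, Canad. J. Math. \textbf{31} (1979), 726--785.

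\bibitem{Rj98} C.~S.~Rajan, \emph{On strong multiplicity one for $l$-adic representations}, Internat. Math. Res. Notices (1998), no.~3, 161--172.

\bibitem{Ra94} D.~Ramakrishnan, \emph{A refinement of the strong multiplicity one theorem for GL(2)}, Invent. Math. \textbf{116} (1994), 645--649.

\bibitem{Ra00} D.~Ramakrishnan, \emph{Modularity of the Rankin--Selberg $L$-series, and multiplicity one for SL(2)}, Ann. of Math. (2) \textbf{152} (2000), 45--111.

\bibitem{Se77} J.-P.~Serre, \emph{Modular forms of weight one and Galois representations}, in: Algebraic Number Fields (Durham, 1975), Academic Press, 1977, 193--268.

\bibitem{Sh81} F.~Shahidi, \emph{On certain $L$-functions}, Amer. J. Math. \textbf{103} (1981), 297--355.

\bibitem{Sh88} F.~Shahidi, \emph{On the Ramanujan conjecture and finiteness of poles for certain $L$-functions}, Ann. of Math. (2) \textbf{127} (1988), 547--584.

\bibitem{Tu81} J.~Tunnell, \emph{Artin's conjecture for representations of octahedral type}, Bull. Amer. Math. Soc. (N.S.) \textbf{5} (1981), 173--175.

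\bibitem{Wa14} N.~Walji, \emph{Further refinement of strong multiplicity one for GL(2)}, Trans. Amer. Math. Soc. \textbf{366} (2014), 4987--5007; arXiv:1308.1469.

\bibitem{Wa18} N.~Walji, \emph{A conjectural refinement of strong multiplicity one for GL($n$)}, arXiv:1812.11232.

\bibitem{Wo22} P.-J.~Wong, \emph{Refinements of strong multiplicity one for GL(2)}, arXiv:2203.10436.

\end{thebibliography}

\end{document}
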